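# On the learning coefficients of linear recurrent and convolutional networks

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Volumes and Jets. 3. Kronecker Modules. 4. The Convolutional Network. 5. The Recurrent Network.

## 1 Introduction

When a statistical model has more hidden units than the data require, the parameters which describe the true distribution form a singular variety. Watanabe [W] showed that two invariants of its singularities then take over the role of the number of parameters. Let $K$ be the Kullback–Leibler divergence from the true distribution, and let the prior be smooth and positive on a compact parameter region $\Omega$. The *learning coefficient* $\lambda$ and its *multiplicity* $\theta$ are given by

$$\operatorname{vol}\{\omega\in\Omega;\ K(\omega)\le\varepsilon\}\asymp\varepsilon^{\lambda}\,|\log\varepsilon|^{\theta-1}\qquad(\varepsilon\to0).\tag{1.1}$$

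Under his regularity conditions, the normalized free energy of $\nu$ independent samples is $\lambda\log\nu-(\theta-1)\log\log\nu+O_p(1)$. To select a model by the criterion of Drton and Plummer [DP], one has to know $(\lambda,\theta)$ for a general true distribution of each submodel.

For linear networks whose layers are independent matrices, these numbers were computed by Aoyagi and Watanabe [AW] for two layers, and by Aoyagi [A] for any depth. In recurrent and convolutional networks the same weights are used several times. To our knowledge, the corresponding formulas for these networks have been missing. In this article we solve the problem for the linear recurrent network, for all dimensions and all sequence lengths.

A linear recurrent network with $m$ inputs, $q$ outputs and $n$ states is a triple $(A,B,C)$ of matrices of sizes $n\times n$, $n\times m$ and $q\times n$. We denote the affine space of such triples by $\mathcal S_n$. The network maps a sequence $u_1,\dots,u_T$ to the sequence $\sum_{k<j}CA^kBu_{j-k}$, $j=1,\dots,T$. Suppose that the input sequences are observed and have non-degenerate covariance. Suppose also that the outputs are those of a true system $(A^*,B^*,C^*)\in\mathcal S_r(\mathbb R)$, $0\le r\le n$, plus standard Gaussian noise. Then, up to bounded factors,

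$$K=\sum_{k=0}^{T-1}\|CA^kB-C^*(A^*)^kB^*\|^2 .$$

The equations $CA^kB=C^*(A^*)^kB^*$, $k<T$, define the scheme $Z\subseteq\mathcal S_n$ of *partial realizations*. Dimensions and irreducible components always refer to complex points. For $\Omega$ we take any compact neighbourhood of the point obtained by padding $A^*,B^*,C^*$ with zeros. After transposing all matrices if necessary, we may assume that $q\le m$.

Consider the infinite block Hankel matrix $(C^*(A^*)^{k+l}B^*)_{k,l\ge0}$. Let $r_0\le r$ be maximal such that its upper left $r_0\times r_0$ submatrix meets only blocks with $k+l<T$. We call the true system *regular* if this submatrix is invertible. The regular systems form a non-empty Zariski open subset of $\mathcal S_r$.

We need some notation to state the result. Put $x_+=\max(x,0)$, and let $\Lambda$ be the symmetric function of three non-negative integers given by

$$\Lambda(a,b,c)=bc-\left\lfloor\tfrac14\big((b+c-a)_+\big)^2\right\rfloor\qquad\text{for } a\ge b\ge c .$$

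Call such a triple, in any order, *odd* if $b+c-a$ is positive and odd. Write $r=\rho q+q_1$ with $0\le q_1<q$, and put

$$q_2=q-q_1,\qquad h=n-r,\qquad N_2=\big(m(T-\rho)-r\big)_+,\qquad N_1=(N_2-m)_+ .$$

**Main Theorem.** *For a regular true system,*

$$2\lambda=\operatorname{codim}Z=mqT-\sum_{i=1}^2\big(q_iN_i-\Lambda(q_i,h,N_i)\big),$$

*and $\theta$ is the number of irreducible components of $Z$ of maximal dimension. This number is as follows.*

*i) If $q<m$ or $N_2\le m$, then $\theta=2$ if one of the triples $(q_i,h,N_i)$ is odd, and $\theta=1$ otherwise.*

*ii) If $q=m<N_2$, put $S(y)=\sum_{j=1}^y\lfloor(N_2-j)/m\rfloor$. Then*

$$\theta=\sum_y\big(S(y)+1-(N_2-h-y)_+\big).$$

*The sum is over the one or two elements of $\{0\le y\le m;\ S(y)+y\ge N_2-h\}$ which are closest to $(N_2+q_2-h)/2$.*

For $T=1$ this is the formula of [AW], where $\theta\le2$. For longer sequences the multiplicity can be large, and it depends strongly on a parity. For example, let $m=q$ and $r=0$, and put $d=m(T+1)-n$. Then we get:

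| range | $2\lambda$ | $\theta$ |
|---|---|---|
| $d\le0$ | $m^2T$ | $1$ |
| $0<d<2m$, $d$ even | $m^2T-d^2/4$ | $d(T-1)/2+1$ |
| $0<d<2m$, $d$ odd | $m^2T-(d^2-1)/4$ | $d(T-1)+2$ |
| $d\ge2m$ | $mn$ | $n+1$ |

The same method applies to linear convolutional networks with two layers. For these we determine $\lambda$ and $\theta$ when the true function is zero, for all numbers of channels and all filter lengths (theorem 4.2).

Let us describe the relation to earlier work. The proofs in [AW] and [A] use explicit sequences of blow-ups. Pepin Lehalleur and Rimányi [PR] computed the dimension of the fibres of matrix multiplication by means of quivers. They deduced from Aoyagi's formula that $2\lambda$ is a codimension for fully connected linear networks. The recent preprint [Arc] derives the two-layer formula by counting arcs, and it relates $\theta$ to the number of top-dimensional components of the contact loci. Our proposition 2.3 is a real form of this principle, which rests on the work of Mustață [M] and of Ein, Lazarsfeld and Mustață [ELM]. For arcs of generic matrices see also Docampo [D]. None of these papers treats shared weights.

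Naito and Yamazaki [NY] study the marginal likelihood of linear dynamical systems as models for time series, with the state driven by unobserved noise. That is a different model from ours. The function spaces of linear convolutional networks are investigated in [KMMT].

We now outline the proof. Let $v_1,v_2,\dots$ be the columns of $B,AB,A^2B,\dots$. By taking a Schur complement in the Hankel matrix, the problem is reduced to a *standard scheme* in $\mathcal S_h$. Its equations say that $q_i$ rows of $C$ annihilate $v_1,\dots,v_{N_i}$, for $i=1,2$.

We then describe all points of the standard scheme with values in $R=\mathbb C[t]/(t^e)$. Such a point gives two submodules $L_i=\sum_{a\le N_i}Rv_a$ of $R^h$, with

$$L_1\subseteq L_2,\qquad AL_1\subseteq L_2 .$$

We stratify by the elementary divisors of $L_1$ and $L_2$. For a generic matrix, the analogous strata are orbits of a group. This is no longer true here. What replaces the group action is the fact that $(L_1,L_2)$ is a quotient of a rigid representation of the Kronecker quiver. As a consequence, every stratum is irreducible and has many real points. Its codimension is a sum $\phi(x(1))+\dots+\phi(x(e))$ for one quadratic function $\phi$ of two variables. It only remains to minimize $\phi$.

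Two questions are not settled here. We do not determine $(\lambda,\theta)$ for true systems which are not regular, nor for convolutional networks with a non-zero true function. In these cases we only get a lower bound for $\lambda$ (see the remark at the end). It would be interesting to know whether $2\lambda=\operatorname{codim}Z$ holds for every true recurrent network.

## 2 Volumes and Jets

In this section we explain how the exponents in (1.1) can be read off from a stratification of the spaces of jets.

### 2.1 Definition

Let $f=(f_1,\dots,f_p)$ be real analytic near a compact set $\Omega\subseteq\mathbb R^\kappa$, and put $|f|=\max|f_i|$.

**Definition 2.1.** *We say that $f$ has exponents $(\ell,\theta)$ on $\Omega$ if*
$$\operatorname{vol}\{\omega\in\Omega;\ |f(\omega)|\le\varepsilon\}\asymp\varepsilon^\ell|\log\varepsilon|^{\theta-1}.$$

Then (1.1) holds for $K=\sum f_i^2$ with $\lambda=\ell/2$. The exponents depend only on the ideal generated by the $f_i$, and they are invariant under analytic changes of coordinates. If we add $F$ new variables, ranging over a box around $0$, and append them to $f$, then $(\ell,\theta)$ becomes $(\ell+F,\theta)$.

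Now let the $f_i$ be polynomials, defining a subscheme $Z\subseteq\mathbb A^\kappa$. Put $R_e=\mathbb C[t]/(t^e)$. The set of jets $Z(R_e)$ is a closed subset of $R_e^\kappa=\mathbb C^{\kappa e}$. An *arc* is an element of $\mathbb C[[t]]^\kappa$. A *cylinder* is the set of arcs lying over a constructible subset of some $R_e^\kappa$, and its codimension is the codimension of that subset. Jets and arcs with real coefficients are called real.

### 2.2 A Criterion

Assume that $\emptyset\ne Z\neq\mathbb A^\kappa$. Choose a log resolution $\pi:Y\to\mathbb A^\kappa$ of the ideal of $Z$ which is defined over $\mathbb R$ and is an isomorphism outside $Z$. Let $E_i$ be the complex irreducible components of $\pi^{-1}(Z)$. After blowing up the strata of this divisor in order of increasing dimension, we may assume two things: all non-empty intersections of the $E_i$ are irreducible, and distinct complex conjugate $E_i$ are disjoint. Let $a_i\geq 1$ be the order of the ideal along $E_i$, and let $b_i-1$ be the order of the Jacobian of $\pi$.

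Let $\nu=(\nu_i)\neq0$ be non-negative integers such that the $E_i$ with $\nu_i>0$ have a common point. Denote by $C_\nu$ the image under $\pi$ of the set of arcs in $Y$ which have order $\nu_i$ along $E_i$ for all $i$.

**Theorem 2.2.** ([ELM, Theorems A and 2.1]) *The set $C_\nu$ is an irreducible cylinder of codimension $\sum b_i\nu_i$. For $e\ge 1$, the set of arcs along which the ideal of $Z$ has order exactly $e$ is the disjoint union of the $C_\nu$ with $\sum a_i\nu_i=e$.* ∎

**Proposition 2.3.** *Let the $f_i$ be homogeneous real polynomials of positive degrees. Let $\mathcal A$ be a finite partially ordered set and $\phi:\mathcal A\to\mathbb Z$ a function. Suppose that for every $e\ge1$ the set $Z(R_e)$ is a disjoint union of non-empty irreducible constructible subsets $Z_{\underline x}$, indexed by the sequences $\underline x=(x(1)\ge\dots\ge x(e))$ in $\mathcal A$. Suppose further that $Z_{\underline x}$ has codimension $\sum_j\phi(x(j))$ in $R_e^\kappa$, and that its real points are Zariski dense in it.*

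*Put $\ell=\min\phi$, and let $\theta$ be the largest cardinality of a chain in $\phi^{-1}(\ell)$. Then $f$ has exponents $(\ell,\theta)$ on every compact neighbourhood of $0$. Moreover $\operatorname{codim}Z=\ell$, and $Z$ has $\#\phi^{-1}(\ell)$ components of maximal dimension.*

*Proof.* The set $Z(R_e)$ has codimension $\ell e$. Its components of this codimension correspond to the sequences $\underline x$ in $\phi^{-1}(\ell)$, and the number of these is $\asymp e^{\theta-1}$. For $e=1$ we get the last assertion. If $\ell=0$, then $f=0$ and $\theta=1$, and there is nothing more to prove. So let $\ell>0$.

Apply theorem 2.2 to the $i$-th unit vector $\nu$. Since $C_\nu$ lies over $Z(R_{a_i})$, we get

$$b_i\ge\ell a_i\qquad\text{for all } i.\tag{2.1}$$

Call $E_i$ *minimal* if equality holds. The arcs of order greater than $e$ have codimension $\ell(e+1)>\ell e$. Hence the components of codimension $\ell e$ of $Z(R_e)$ correspond bijectively to those $C_\nu$ for which $\sum a_i\nu_i=e$ and $\nu$ is supported on minimal divisors.

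Let $\theta'$ be the largest number of minimal divisors with a common point. The number of such $\nu$ with $\sum a_i\nu_i\le e$ is $\asymp e^{\theta'}$. By the first count it is also $\asymp e^\theta$. So $\theta'=\theta$.

Choose such a $\nu$ whose support has $\theta$ elements. The cylinder $C_\nu$ is dense in the cylinder over the closure of some $Z_{\underline x}$. At a sufficiently high finite level, it therefore contains a dense open subset of the product of this closure with an affine space. So it contains a real arc. The lift of this arc to $Y$ is unique, hence real. Thus there is a *real* point of $Y$ which lies on $\theta$ minimal divisors.

Near any real point of $Y$ there are real coordinates $y_i$ in which $|f\circ\pi|\asymp\prod|y_i|^{a_i}$ and the Jacobian is $\asymp\prod|y_i|^{b_i-1}$. The products run over the divisors through the point. A small box around the point contributes $\asymp\varepsilon^{\ell''}|\log\varepsilon|^{\theta''-1}$ to the volume, where $\ell''$ is the minimum of these $b_i/a_i$ and $\theta''$ is the number of times it is attained. As $\pi$ is proper, $f$ has exponents $(\ell,\theta)$ on every sufficiently large ball around $0$. By homogeneity the same holds for all balls around $0$, and so for all compact neighbourhoods of $0$. ∎

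## 3 Kronecker Modules

Fix $e\ge1$ and write $R=R_e$. All modules are finitely generated. We will use that free $R$-modules are injective as well as projective.

Over a field, the dimension counts of this section are familiar from the work of Schofield [S], Crawley-Boevey [CB], and Caldero and Reineke [CR]. We need them for $R$-modules which are not free. Subrepresentations of quiver representations over valuation rings are studied from the point of view of zeta functions in [LV] and [LMV].

### 3.1 Types and Rigid Modules

The *type* of an $R$-module $P$ is the sequence $p(j)=\dim t^{j-1}P/t^jP$, $1\le j\le e$. It is non-increasing, and it determines $P$ up to isomorphism. If $P'$ has type $p'$, then $\dim\operatorname{Hom}_R(P,P')=\sum_jp(j)p'(j)$. The module $P$ embeds into $P'$ if and only if $p(j)\le p'(j)$ for all $j$.

A *Kronecker module* $L$ over $R$ consists of two $R$-modules $L_1,L_2$ and two homomorphisms $\iota,\sigma:L_1\to L_2$. Its type is the sequence $\underline x=(x(1)\ge\dots\ge x(e))$ of the dimension vectors of $t^{j-1}L/t^jL$. Here $\mathbb N^2$ is ordered componentwise. The space $\operatorname{Hom}(L,L')$ is the kernel of the map

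$$\delta_{L,L'}:\operatorname{Hom}_R(L_1,L_1')\oplus\operatorname{Hom}_R(L_2,L_2')\to\operatorname{Hom}_R(L_1,L_2')^2,$$
$$(g_1,g_2)\mapsto(g_2\iota-\iota g_1,\ g_2\sigma-\sigma g_1).$$

The dimension of the source minus the dimension of the target is $\sum_j\langle x(j),x'(j)\rangle$, where

$$\langle x,x'\rangle=x_1x_1'+x_2x_2'-2x_1x_2' .$$

A Kronecker module $M$ over $\mathbb C$ is *rigid* if $\delta_{M,M}$ is surjective. We write $M_R=M\otimes R$.

**Lemma 3.1.** *Let $M$ be rigid. If $L$ is a quotient of $M_R$, then $\delta_{M_R,L}$ is surjective. If $L$ is a submodule of $M_R$, then $\delta_{L,M_R}$ is surjective.*

*Proof.* The map $\delta_{M_R,M_R}=\delta_{M,M}\otimes R$ is surjective. Composition with $M_R\to L$ gives a commutative square from $\delta_{M_R,M_R}$ to $\delta_{M_R,L}$. It is surjective on the targets, because $M_1\otimes R$ is projective. In the second case use restriction to $L$ and the injectivity of $M_2\otimes R$. ∎

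Now fix a type $\underline x$, and let $L_1,L_2$ be the corresponding direct sums of modules $R/t^jR$. The Kronecker module structures on $(L_1,L_2)$ form the affine space $\mathcal R_{\underline x}=\operatorname{Hom}_R(L_1,L_2)^2$. For the group $G_{\underline x}=\operatorname{Aut}L_1\times\operatorname{Aut}L_2$ we have

$$\dim\mathcal R_{\underline x}-\dim G_{\underline x}=-\sum_j\langle x(j),x(j)\rangle.\tag{3.1}$$

Let $\operatorname{Sur}_{\underline x}(M)$ be the variety of pairs consisting of $L\in\mathcal R_{\underline x}$ and a surjection $M_R\to L$. Define $\operatorname{Inj}_{\underline x}(M)$ in the same way with injections $L\to M_R$.

**Proposition 3.2.** *Let $M$ be rigid. Each of $\operatorname{Sur}_{\underline x}(M)$ and $\operatorname{Inj}_{\underline x}(M)$ is an open subset of a vector bundle over an open subset of $\mathcal R_{\underline x}$. The ranks of these bundles are $\sum_j\langle\dim M,x(j)\rangle$ and $\sum_j\langle x(j),\dim M\rangle$, respectively. In particular, both varieties have open image in $\mathcal R_{\underline x}$. If $M$ is defined over $\mathbb R$, then so are all these objects.*

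*Proof.* Over the open set where $\delta_{M_R,L}$ is surjective, its kernels form a vector bundle of the given rank. By lemma 3.1, all points of $\operatorname{Sur}_{\underline x}(M)$ lie in this bundle. They form an open subset, since surjectivity is an open condition. The second case is analogous. ∎

### 3.2 The Modules $M(N,\mu)$

Let $P_k$ be the Kronecker module $\mathbb C[z]_{<k}\rightrightarrows\mathbb C[z]_{\le k}$, where $\iota$ is the inclusion and $\sigma$ is multiplication by $z$. The homomorphisms $P_k\to P_l$ are the multiplications by polynomials of degree at most $l-k$. As $\langle\dim P_k,\dim P_l\rangle=l-k+1$, the map $\delta_{P_k,P_l}$ is surjective for $k\le l+1$.

For $1\le\mu\le N$ let $M(N,\mu)$ be the module $\mathbb C^{N-\mu}\rightrightarrows\mathbb C^N$ with $\iota\mathbf e_a=\mathbf e_a$ and $\sigma\mathbf e_a=\mathbf e_{a+\mu}$. Sorting the indices by their residue modulo $\mu$, we get

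$$M(N,\mu)=P_{k_1}\oplus\dots\oplus P_{k_\mu},\qquad k_j=\lfloor(N-j)/\mu\rfloor .$$

The $k_j$ are non-increasing and differ by at most one. Hence $M(N,\mu)$ is rigid. Put

$$S(y)=k_1+\dots+k_y\quad(0\le y\le\mu),\qquad S(y)=N-y\quad(y\ge\mu).$$

**Lemma 3.3.** *The dimension vectors of the submodules of $M=M(N,\mu)$ are the $(s,s+y)$ with $y\ge0$ and $0\le s\le S(y)$. One can choose a submodule for each of these vectors in such a way that comparable vectors give nested submodules.*

*Proof.* A non-zero submodule of $P_k$ has dimension vector $(s,s+y)$ with $s\le k$ and $y\ge1$. Indeed, $\dim(U+zU)>\dim U$ for every non-zero finite dimensional space $U$ of polynomials. Now filter $M$ by the partial sums of the $P_{k_j}$. A submodule of dimension $(s,s+y)$ has at most $y$ non-zero graded pieces. So $y\geq 0$, and $s\le S(y)$ if $y\le\mu$. For $y\ge\mu$ the inequality $s\le S(y)$ is obvious.

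Conversely, order the monomial bases of $M_1$ and $M_2$ summand by summand, and by degree within each summand. Suppose that the first $s$ basis vectors of $M_1$ meet $y'$ summands. Then their images under $\iota$ and $\sigma$ are the first $s+y'$ basis vectors of $M_2$. If $s\le S(y)$, then $y'\le y$ and $s+y\le N$. So the first $s$ basis vectors of $M_1$ and the first $s+y$ basis vectors of $M_2$ span a submodule. These submodules are nested as required. ∎

**Corollary 3.4.** *Let $M=M(N,\mu)$ and let $\underline x$ be a type. Then $\operatorname{Sur}_{\underline x}(M)\ne\emptyset$ if and only if each $x(j)$ is the dimension vector of a quotient of $M$. Likewise, $\operatorname{Inj}_{\underline x}(M)\neq\emptyset$ if and only if each $x(j)$ is the dimension vector of a submodule of $M$.*

*Proof.* If $L$ is a quotient of $M_R$, then $t^{j-1}L/t^jL$ is a quotient of $L/tL$, hence of $M$. Conversely, choose submodules $U^1\subseteq\dots\subseteq U^e$ with $\dim M/U^j=x(j)$. Then $M_R/\bigoplus_jt^{j-1}U^j$ has type $\underline x$.

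If $L\subseteq M_R$, then the kernel of $t$ on $t^{j-1}L$ has dimension vector $x(j)$, and it is a submodule of $t^{e-1}M_R\cong M$. Conversely, choose $U^1\supseteq\dots\supseteq U^e$ with $\dim U^j=x(j)$. Then $\bigoplus_jt^{e-j}U^j$ has type $\underline x$. ∎

## 4 The Convolutional Network

We treat this case first, because it needs no reduction step.

### 4.1 The Stratification

Consider two one-dimensional convolutional layers of stride one, with filter lengths $\alpha,\beta\ge1$. Let the numbers of input, hidden and output channels be $m,n,q\geq 1$. We do not assume $q\le m$ here. The weights are an $n\times m$ matrix $W_1(z)$ of polynomials of degree less than $\alpha$, and a $q\times n$ matrix $W_2(z)$ of polynomials of degree less than $\beta$. The network is convolution with $W_2W_1$, a filter of length $\gamma=\alpha+\beta-1$.

For the true function zero, $K$ is the sum of the squares of the coefficients of $W_2W_1$, up to bounded factors. Let $Z^{\rm conv}$ be the scheme defined by these coefficients, and let $\Omega$ be a compact neighbourhood of $0$.

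Let $\mathcal A^{\rm conv}\subseteq\mathbb N^2$ be the set of vectors $x=\big((\alpha-1)y+u,\ \alpha y+u\big)$, where $y,u$ are integers with

$$0\le y\le n,\qquad 0\le u\le\min\{(\alpha-1)(n-y),\ (\beta-1)y,\ q\gamma-\alpha y\}.$$

For such a vector put

$$\psi(x)=(q\beta-y)(n-y)+m\alpha y+(m+q-n)u .$$

**Proposition 4.1.** *The scheme $Z^{\rm conv}$ satisfies the hypothesis of proposition 2.3 for $(\mathcal A^{\rm conv},\psi)$.*

*Proof.* Let $M=P_{\alpha-1}^{\,n}=M(n\alpha,n)$ and $X=P_{\gamma-1}^{\,q}=M(q\gamma,q)$. An $R$-valued matrix $W_2$ is the same as a homomorphism $M_R\to X_R$. The columns of $W_1$ are $m$ elements of $M_2\otimes R$, and the equations say that they lie in the kernel of this homomorphism. Let $Z_{\underline x}$ be the set of jets for which the image of $W_2$ has type $\underline x$.

Write any $x\in\mathbb N^2$ in the form $((\alpha-1)y+u,\alpha y+u)$. By lemma 3.3, it is the dimension vector of a submodule of $X$ if and only if $y\ge0$ and $u\le\min\{(\beta-1)y,\,q\gamma-\alpha y\}$. Given $y\geq 0$, it is the dimension vector of a quotient of $M$ if and only if $y\le n$ and $0\le u\le(\alpha-1)(n-y)$. So by corollary 3.4, only sequences in $\mathcal A^{\rm conv}$ occur.

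For such a sequence, $\operatorname{Sur}_{\underline x}(M)$ and $\operatorname{Inj}_{\underline x}(X)$ have non-empty open images in the affine space $\mathcal R_{\underline x}$. Hence their fibre product is non-empty. Let $\mathcal Y$ be the vector bundle over this fibre product which parametrizes $m$ elements of the kernel of $M_2\otimes R\to L_2$. By proposition 3.2, $\mathcal Y$ is irreducible and rational over $\mathbb R$, so its real points are dense.

Composition gives a surjection $\mathcal Y\to Z_{\underline x}$ whose fibres are free $G_{\underline x}$-orbits. By (3.1), the dimension of $Z_{\underline x}$ is the sum, over $x=x(1),\dots,x(e)$, of

$$\langle\dim M,x\rangle+\langle x,\dim X\rangle-\langle x,x\rangle+m(n\alpha-x_2)=n(y+u)+q(\beta y-u)-y^2+m(n\alpha-\alpha y-u).$$

The right hand side equals $mn\alpha+qn\beta-\psi(x)$. ∎

### 4.2 The Learning Coefficient

Proposition 2.3 now gives the following result.

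**Theorem 4.2.** *For the convolutional network with true function zero,*
$$2\lambda=\operatorname{codim}Z^{\rm conv}=\min_{\mathcal A^{\rm conv}}\psi ,$$
*and $\theta$ is the largest cardinality of a chain of vectors at which the minimum is attained.* ∎

**Remark.** If $n<m+q$, then the minimum is attained only for $u=0$, so $\theta\le2$. For $n=m+q$ the multiplicity can grow with the filter lengths. For instance, if $m=q=1$, $n=2$ and $\alpha=\beta$, then $2\lambda=2\alpha-1$ and $\theta=\alpha$.

## 5 The Recurrent Network

For a triple $(A,B,C)$, let $v_1,\dots,v_m$ be the columns of $B$ and $w_1,\dots,w_q$ the rows of $C$. We extend these sequences by

$$v_{a+m}=Av_a,\qquad w_{b+q}=w_bA .$$

### 5.1 Definition of the Standard Scheme

Fix $h\ge0$, $N_2\ge0$, $q_1\ge0$ and $q_2\ge1$ with $q=q_1+q_2\le m$. Put $N_1=(N_2-m)_+$. The *standard scheme* $Z^{\rm st}\subseteq\mathcal S_h$ is defined by the $D=q_1N_1+q_2N_2$ homogeneous equations

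$$w_iv_a=0\quad(i\le q_2,\ a\le N_2),\qquad w_iv_a=0\quad(q_2<i\le q,\ a\le N_1).\tag{5.1}$$

If $N_2=0$, there are no equations. Until theorem 5.3 we assume that $N_2>0$, and we put

$$\mu=N_2-N_1=\min(m,N_2),\qquad M=M(N_2,\mu),\qquad g=N_2-h .$$

The function $S$ is the one attached to $M$ in section 3.2.

### 5.2 The Stratification of the Jets

Let $\mathcal A\subseteq\mathbb N^2$ be the set of vectors $x=(N_1-s,\ N_2-s-y)$ with

$$0\le y\le\mu,\qquad(g-y)_+\le s\le S(y).\tag{5.2}$$

We call such a pair $(s,y)$ *admissible*. By lemma 3.3, $\mathcal A$ consists of those dimension vectors of quotients of $M$ which satisfy $x_1\le x_2\le h$. Put

$$\phi(x)=D-y(g+q_2-y)+(\mu-q)s.\tag{5.3}$$

**Proposition 5.1.** *The scheme $Z^{\rm st}$ satisfies the hypothesis of proposition 2.3 for $(\mathcal A,\phi)$.*

*Proof.* Given $(A,B,C)\in Z^{\rm st}(R)$, consider the submodules $\sum_{a\le N_i}Rv_a$ of $R^h$, $i=1,2$. They form a Kronecker module, with $\iota$ the inclusion and $\sigma=A$. It is a quotient of $M_R$ via $\mathbf e_a\mapsto v_a$. (Note that $\mu=m$ if $N_1>0$.) Let $Z_{\underline x}$ be the set of jets for which this module has type $\underline x$. The inclusions show that $x_1(j)\le x_2(j)\le h$. So by corollary 3.4, only sequences in $\mathcal A$ occur.

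Fix such a sequence. Let $\mathcal Y$ be the variety which parametrizes the following data:

1. a point $(L,p)$ of $\operatorname{Sur}_{\underline x}(M)$ for which $\iota:L_1\to L_2$ is injective;
2. an injective homomorphism $\tau:L_2\to R^h$;
3. an endomorphism $A$ of $R^h$ with $A\tau\iota=\tau\sigma$;
4. vectors $v_{\mu+1},\dots,v_m\in R^h$;
5. $q_2$ linear forms on $R^h/\tau L_2$ and $q_1$ linear forms on $R^h/\tau\iota L_1$.

The data in 1 exist. Indeed, the image of $\operatorname{Sur}_{\underline x}(M)$ in $\mathcal R_{\underline x}$ is non-empty and open. The locus where $\iota$ is injective is also open, and it is non-empty because $x_1(j)\le x_2(j)$. As $\mathcal R_{\underline x}$ is an affine space, the two sets meet.

The data in 2 form a non-empty open subset of a vector space, since $x_2(j)\le h$. As $R^h$ is injective, the map $A\mapsto A\tau\iota$ onto $\operatorname{Hom}_R(L_1,R^h)$ is surjective. So 3 defines a torsor under a vector bundle of rank $\sum_jh(h-x_1(j))$. Finally, 4 and 5 define vector bundles. Hence $\mathcal Y$ is non-empty, irreducible and rational over $\mathbb R$.

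To a point of $\mathcal Y$ we associate a triple $(A,B,C)$. The first $\mu$ columns of $B$ are the $\tau p(\mathbf e_a)$, the remaining ones are given by 4, and the rows of $C$ are given by 5. Then $v_a=\tau p(\mathbf e_a)$ for all $a\le N_2$. We obtain a surjection $\mathcal Y\to Z_{\underline x}$. A point of a fibre amounts to a choice of isomorphisms $L_i\cong\sum_{a\le N_i}Rv_a$, so the fibres are free $G_{\underline x}$-orbits.

Thus $Z_{\underline x}$ is irreducible and constructible, and its real points are dense. By proposition 3.2 and (3.1), its dimension is the sum, over $x=x(1),\dots,x(e)$, of

$$\langle\dim M-x,x\rangle+hx_2+h(h-x_1)+(m-\mu)h+q_1(h-x_1)+q_2(h-x_2).$$

We have $x_2-x_1=\mu-y$ and $\langle\dim M-x,x\rangle=y(N_2-y)-\mu s$. So this expression equals $h^2+mh+qh-\phi(x)$. ∎

### 5.3 The Minimum of $\phi$

**Proposition 5.2.** *The minimum of $\phi$ on $\mathcal A$ is $\Lambda(q_1,h,N_1)+\Lambda(q_2,h,N_2)$. The vectors at which it is attained form a chain. Their number is the number $\theta$ given in i) and ii) of the Main Theorem.*

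*Proof.* For $i=1,2$ consider the function

$$\phi_i(k)=q_iN_i-k(N_i+q_i-h-k),\qquad(N_i-h)_+\le k\le N_i .$$

It is a convex parabola with vertex at $(N_i+q_i-h)/2$. The vertex lies in the given interval if and only if $q_i,h,N_i$ satisfy the triangle inequalities. It follows that the minimum over the integers of the interval is $\Lambda(q_i,h,N_i)$. It is attained at two consecutive integers if the triple is odd, and at one integer otherwise.

If $N_2\le m$, then $N_1=0$, $s=0$ and $\phi=\phi_2(y)$, where $g_+\le y\le N_2$. The proposition follows in this case. From now on let $N_2>m$. Then $\mu=m\ge q$, and

$$S(y)\ge\min(y,N_1)\quad(0\le y\le m),\qquad S(m)=N_1 .$$

For an admissible pair put $k_1=s$ and $k_2=s+y$. These numbers lie in the domains of $\phi_1$ and $\phi_2$. Expanding (5.3), we find

$$\phi=\phi_1(k_1)+\phi_2(k_2)-2k_1(k_2-g).\tag{5.4}$$

For fixed $y$, the function $\phi$ is non-decreasing in $s$. At the smallest admissible value $s=(g-y)_+$, the last term of (5.4) vanishes. Hence $\min\phi\ge\min\phi_1+\min\phi_2$.

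Conversely, let $k_i$ be any minimizer of $\phi_i$. We claim that $(s,y)=(k_1,k_2-k_1)$ is admissible, and that $k_1(k_2-g)=0$.

*First case: $g\le q_2$.* The vertex of $\phi_1$ is $(g-m+q_1)/2\le0$, so $k_1=0$. The vertex of $\phi_2$ is at most $q_2$, so $g_+\le k_2\le q_2\le m$. Thus (5.2) holds.

*Second case: $g>q_2$.* Now $k_2=g$, so $s=g-y$. As $k_1\ge g-m$, we have $y\le m$. If $k_1=(g-m)_+$, then either $(s,y)=(0,g)$, or $y=m$ and $s\le N_1=S(m)$. Both pairs are admissible. If $k_1>(g-m)_+$, then $k_1$ exceeds the vertex of $\phi_1$ by at most $1/2$. Since $q_1<m$, this gives $2k_1\le g-m+q_1+1\le g$. Hence $0\le s\le\min(y,N_1)\le S(y)$.

This proves the claim, and with it the formula for the minimum.

If $q<m$, then $\phi$ is strictly increasing in $s$. So the minimizers of $\phi$ correspond exactly to the pairs of minimizers of $\phi_1$ and $\phi_2$. In each of the two cases above, one of $k_1,k_2$ was uniquely determined. Hence the minimizers form a chain, and their number is given by i).

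If $q=m$, then $\phi$ does not depend on $s$. The values of $y$ which occur in (5.2) form the interval $\{0\le y\le m;\ S(y)+y\ge g\}$. The minimizers are all admissible pairs for which $y$ is closest to $(g+q_2)/2$, and their number is given by ii). For any two of them, the values of $x_2-x_1$ differ by at most one. Two vectors in $\mathbb N^2$ with this property are comparable. ∎

Together with propositions 2.3 and 5.1, this gives the following theorem. It holds trivially for $N_2=0$.

**Theorem 5.3.** *Let $\ell=\Lambda(q_1,h,N_1)+\Lambda(q_2,h,N_2)$, and let $\theta$ be given by i) and ii) of the Main Theorem. Then the polynomials (5.1) have exponents $(\ell,\theta)$ on every compact neighbourhood of $0$. The scheme $Z^{\rm st}$ has codimension $\ell$, and it has $\theta$ components of maximal dimension.* ∎

### 5.4 The General Case

We return to the notation of the introduction. We will split off the true system by a Schur complement. This is a block form of the elimination which is classical in partial realization theory, compare [GL].

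Put $\eta_{ba}=w_bv_a$. These functions on $\mathcal S_n$ are the entries of the block Hankel matrix. We denote the corresponding numbers for the true system by $\eta^*_{ba}$. The function $\eta_{ba}$ is an entry of $CA^kB$ with $k=\lceil a/m\rceil+\lceil b/q\rceil-2$. So the ideal $I$ of $Z$ is generated by the $\eta_{ba}-\eta^*_{ba}$ with $(b,a)$ in

$$\Gamma=\{(b,a);\ a,b\geq 1,\ \lceil a/m\rceil+\lceil b/q\rceil\le T+1\}.$$

For a general triple in $\mathcal S_{r_0}$, both $v_1,\dots,v_{r_0}$ and $w_1,\dots,w_{r_0}$ are bases. Padding such a triple with zeros shows that regular systems exist, as stated in the introduction.

Let the true system be regular, and assume for the moment that $r_0=r$. Let $\eta_0=(\eta_{ba})_{a,b\le r}$. Then $Z$ is contained in the open subset $\mathcal U\subseteq\mathcal S_n$ where $\eta_0$ is invertible. On $\mathcal U$ we have

$$\mathbb C^n=\langle v_1,\dots,v_r\rangle\oplus\bigcap_{b\le r}\ker w_b .$$

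Put $V_0=\langle\mathbf e_1,\dots,\mathbf e_r\rangle$ and $V'=\langle\mathbf e_{r+1},\dots,\mathbf e_n\rangle$. Let $U\subseteq\mathcal U$ be the subset where $v_a=\mathbf e_a$ and $w_b|_{V'}=0$ for all $a,b\le r$. It is a fibre of the equivariant map $\mathcal U\to GL_n/GL_h$ given by the vectors $v_1,\dots,v_r$ and the complement above. Hence

$$\mathcal U=GL_n\times^{GL_h}U,\tag{5.5}$$

and $U$ is smooth of dimension $h^2+n(m+q)$.

Consider the equivalence relation on pairs generated by $(b+q,a)\sim(b,a+m)$. Its classes correspond to the entries of the matrices $CA^kB$, and $\Gamma$ is the union of $mqT$ classes. Each class contains exactly one pair from the following list:

- (I) $b\le q$ and $a\le r$;
- (II) $b\le r$ and $r<a\le r+m$;
- (III) $r<b\le r+q$ and $a>r$.

Indeed, (I) occurs if and only if no pair in the class has $a>r$. Kind (III) occurs if and only if some pair in the class has both $a>r$ and $b>r$. Kind (II) occurs precisely in the remaining case.

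Let $\xi$ be the vector of the $r(m+q)$ functions $\eta_{ba}$ of kinds (I) and (II). Let $\pi$ be the projection onto $V'$ along $V_0$. For a point of $U$ we define $(A',B',C')\in\mathcal S_h$, with sequences $v'_a$ and $w'_b$, by

$$A'=\pi A|_{V'},\qquad v'_j=\pi v_{r+j}\quad(j\le m),\qquad w'_i=w_{r+i}|_{V'}\quad(i\le q).$$

**Lemma 5.4.** *The map $\Psi=(\xi,A',B',C'):U\to\mathbb A^{r(m+q)}\times\mathcal S_h$ is an open immersion.*

*Proof.* Source and target are smooth of the same dimension, and we are in characteristic zero. So it suffices to show that $\Psi$ is injective.

A pair with $b\le r+q$ and $a\le r$ is not equivalent to a pair of kind (III). The same holds if $b\le r$ and $a\le r+m$. So $\xi$ determines all these $\eta_{ba}$. For $b\le r+q$ we therefore know $w_b|_{V_0}$, while $w_b|_{V'}$ is zero or a row of $C'$. Thus $w_1,\dots,w_{r+q}$ are determined, and in particular $C$.

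A vector $v$ is determined by $\pi v$ and $w_1v,\dots,w_rv$. So $v_1,\dots,v_{r+m}$ are determined. This gives $B$, and it gives $A|_{V_0}$ because $A\mathbf e_a=v_{a+m}$. Finally, for $v\in V'$ we know $\pi Av=A'v$ and $w_bAv=w_{b+q}v$ for $b\le r$. This gives $A|_{V'}$. ∎

**Lemma 5.5.** *On $U$, the ideal $I$ is generated by the $mqT-D$ coordinates of $\xi-\xi^*$ which belong to $\Gamma$, together with the polynomials (5.1) for $(A',B',C')$.*

*Proof.* We have $\lceil(r+i)/q\rceil=\rho+1$ for $1\le i\le q_2$, and $\lceil(r+i)/q\rceil=\rho+2$ for $q_2<i\le q$. So the pairs of kind (III) in $\Gamma$ are the $(r+i,r+a)$, where $(i,a)$ runs through the $D$ pairs in (5.1).

For $a,b>r$ we have

$$w_b\pi v_a=\eta_{ba}-\sum_{a',b'\le r}\eta_{ba'}(\eta_0^{-1})_{a'b'}\eta_{b'a}.\tag{5.6}$$

The right hand side vanishes when $\eta$ is replaced by $\eta^*$, because the true system has only $r$ states.

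Give the pair $(b,a)$ the weight $mb+qa$, which depends only on its class. If $(b,a)\in\Gamma$, then all pairs occurring in the sum in (5.6), including those in $\eta_0$, lie in $\Gamma$ and have smaller weight. Hence $w_b\pi v_a$ is congruent to $\eta_{ba}-\eta^*_{ba}$ modulo generators of $I$ of smaller weight. By induction on the weight, we may replace the generators of kind (III) by the functions $w'_i\pi v_{r+a}$.

It remains to see that $\pi v_{r+a}-v'_a$ is a combination of $v'_1,\dots,v'_{a-1}$ whose coefficients are regular functions on $U$. For $a\le m$ this difference is zero. In general,

$$\pi v_{r+a+m}=A'\pi v_{r+a}+\pi A(1-\pi)v_{r+a}.$$

The last term is a combination of the vectors $\pi v_{a'+m}$, $a'\le r$. Each of these is zero or one of $v'_1,\dots,v'_m$. The assertion follows by induction on $a$. ∎

**Theorem 5.6.** *Let the true system be regular, and let $(\ell,\theta)$ be as in theorem 5.3. Then the equations of $Z$ have exponents $(mqT-D+\ell,\ \theta)$ on $\Omega$. The scheme $Z$ has codimension $mqT-D+\ell$, and it has $\theta$ components of maximal dimension.*

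*Proof.* First let $r_0=r$. The functions $\eta_{ba}$ are $GL_n$-invariant, and all the constructions above are defined over $\mathbb R$. By (5.5) and the two lemmas, a neighbourhood of any real point of $Z$ is identified with an open subset of $\mathbb R^{\kappa}\times\mathbb R^{mqT-D}\times\mathcal S_h(\mathbb R)$, for some $\kappa$. Under this identification, $I$ is generated by the coordinates of the second factor and the polynomials (5.1).

Since $\Omega$ is compact, theorem 5.3 gives the upper bound for the volume. The padded true system is conjugate under $GL_n(\mathbb R)$ to a point of $U$ whose image under $\Psi$ is $(\xi^*,0)$. A neighbourhood of this point gives the lower bound.

The scheme $Z\cap U$ is an open subset of the product of $Z^{\rm st}$ with an affine space, and it contains $(\xi^*,0)$. As $Z^{\rm st}$ is a cone, this open subset meets every irreducible component. Since $GL_n$ and $GL_h$ are connected, the statements on $Z$ follow from (5.5).

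Now let $r_0<r$. Then $(r_0+1,r_0+1)\notin\Gamma$. Hence $(r+1,r+1)\notin\Gamma$, which means that $N_2=0$. So $D=\ell=0$ and $\theta=1$. Apply (5.5) and lemma 5.4 with $r_0$ in place of $r$. No pair of kind (III) lies in $\Gamma$, so $I$ is generated on $U$ by $mqT$ coordinates of $\xi-\xi^*$. Thus $Z$ is smooth and irreducible of codimension $mqT$. It has a real point in the interior of $\Omega$, so the exponents are $(mqT,1)$. ∎

Since $D=q_1N_1+q_2N_2$, this proves the Main Theorem.

**Remark.** For an arbitrary true system, $\lambda$ is at least the value $\lambda_0$ which the Main Theorem gives for $r=0$. Indeed, fix an $R_e$-valued pair $(A,B)$. The matrices $C$ which solve the equations of $Z$ form either the empty set or a translate of the space of solutions for the true system zero. So $Z(R_e)$ has codimension at least $2\lambda_0e$. This gives (2.1) with $\ell=2\lambda_0$, and hence $\lambda\ge\lambda_0$. In the same way, theorem 4.2 gives a lower bound for every true function which the convolutional network can represent.
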